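\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hkr}{\mathrm{hkr}}
\newcommand{\id}{\mathrm{id}}

\title{Formality for Lie algebroids by extension of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Calaque's theorem that the polydifferential operators of a Lie algebroid
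form a formal differential graded Lie algebra. We freely adjoin coordinates and their differentials
to the functions on the base. The algebroid then acquires a commuting frame, so Kontsevich's formulas
for $\R^r$ apply as they stand, and the polynomial Poincar\'e lemma brings the result back to the base.
Neither a Fedosov resolution nor a jet resolution is needed.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to simplify the proof of the formality theorem for Lie algebroids, which was
asked for by Xu \cite{X} and established by Calaque \cite{C}. Like \cite{C}, we take Kontsevich's theorem
for $\R^r$ \cite{K} as given. The problem is to pass from $\R^r$ to an arbitrary Lie algebroid $E$ of rank $r$.

Our starting point is that Kontsevich's formulas make sense in any commutative algebra with $r$ commuting
derivations. Suppose there were functions $y^1,\dots,y^r$ whose derivatives along a frame of $E$ formed an
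invertible matrix. The frame dual to them would then commute. In general there are no such functions, even
locally, so we adjoin them freely, together with their differentials. Once linear changes of the $y^j$ are divided
out, what has been adjoined is the de Rham complex of an affine space, which does not affect cohomology.

Earlier proofs follow another route. They realize the polyvector fields and polydifferential operators of $E$ as
flat sections of bundles of operators on formal discs, and resolve these by de Rham complexes. In \cite{C} the flat
connection is constructed by Fedosov's iteration, after Dolgushev \cite{D}, and the flat sections are then
identified by a computation. Fedosov resolutions also underlie the extensions to Lie pairs and dg manifolds
\cite{LSX,LSX2}. Calaque and Van den Bergh \cite{CV} use instead the completed algebra of $E$-jets with its
Grothendieck connection, pulled back to a bundle of coordinate systems. For tangent bundles there is also an operadic
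proof \cite{DTT}, which rests on Deligne's conjecture, the formality of the little discs operad and Koszul duality.

The works closest to ours are \cite{V} and \cite{CV}, and several ingredients are taken from their tradition. The
bundle of coordinate systems is due to Gelfand and Kazhdan \cite{GK}. Twisting the local morphism and descending it
along $GL_r$ goes back to \cite[\S7]{K}; see also \cite{Y}. Using the de Rham complex of the quotient bundle, rather
than a section of it, is Van den Bergh's idea \cite{V}. Our algebra $\cA$ is an analogue for $E$ of the
vertical part of the variational bicomplex \cite{A}.

What we add is the observation that the bundle of formal discs can be removed from this picture. The algebroid acts
on $\cA$ itself, where it already has coordinates, and only the vertical differential is needed. The resolutions
become ordinary tensor products over the functions on the base, and the maps into them are $P\mapsto 1\otimes P$.
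So there is no flat connection to construct, no horizontal Poincar\'e lemma to prove, no space of flat sections to
identify, and no local morphisms to glue.

Here is the plan. Section 1 fixes notation, proves the Hochschild--Kostant--Rosenberg theorem and states the
main result. Section 2 constructs the extension of scalars. Section 3 completes the proof and derives the equivariant
theorem of \cite{C} from it. Apart from the Poincar\'e--Birkhoff--Witt theorem, the results we quote are Kontsevich's
local theorem and two general facts on $L_\infty$-morphisms; these are stated in the appendix.

Repeated indices are summed, the Koszul sign rule is in force, and DGLA means differential graded Lie algebra.

\section{Main results}

\subsection{Preliminaries: the two DGLA of a Lie algebroid}\label{sec:pre}

Let $E\to X$ be a Lie algebroid of rank $r$ with anchor $\rho$. Write $\cO$ for the sheaf of smooth functions on $X$ and
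$\cE$ for the sheaf of sections of $E$. Tensor products of sheaves are taken over $\cO$, and assertions about generators
and bases refer to stalks.

The enveloping algebra $\cU$ is the sheaf of algebras generated by the algebra $\cO$ and the left $\cO$-module $\cE$,
with relations $vf-fv=\rho(v)f$ and $vw-wv=[v,w]$ for $f\in\cO$ and $v,w\in\cE$. We view it as a left $\cO$-module.
Let $\cU_k$ be spanned by the products of at most $k$ sections of $E$. The Poincar\'e--Birkhoff--Witt (PBW) theorem
\cite{R} says that the natural map $S^k\cE\to\cU_k/\cU_{k-1}$ is an isomorphism. The algebra $\cU$ has a multiplicative,
$\cO$-linear coproduct $\Delta$ for which the sections of $E$ are primitive. For $k\geq-1$ put
$$\cT^k=\wedge^{k+1}\cE,\qquad \cD^k=\cU^{\otimes(k+1)}.$$

The sheaf $\cT$ is a DGLA for the zero differential and the Schouten bracket. The sheaf $\cD$ has the bracket
$[P,Q]=P\bullet Q-(-1)^{kl}Q\bullet P$, for $P\in\cD^k$ and $Q\in\cD^l$, where
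$$P\bullet Q=\sum_{i=0}^k(-1)^{il}\,(\id^{\otimes i}\otimes\Delta^{(l)}\otimes\id^{\otimes(k-i)})(P)
\cdot(1^{\otimes i}\otimes Q\otimes1^{\otimes(k-i)}).$$
Here $\Delta^{(l)}:\cU\to\cU^{\otimes(l+1)}$ is the iterated coproduct. When $l=-1$, the $i$-th term is obtained by
applying the $i$-th factor of $P$ to the function $Q$. The differential of $\cD$ is $b=[1\otimes1,\cdot\,]$. Up to sign it
is the cobar differential of the coalgebra $\cU$, and in particular it is $\cO$-linear. Taking global sections in each degree
gives the DGLA $T_{poly}E$ and $D_{poly}E$ of \cite{C}.

Finally, let $\hkr:\cT\to\cD$ be the identity on $\cO$ and
$$\hkr(v_1\wedge\dots\wedge v_n)=\frac1{n!}\sum_{\sigma\in S_n}\mathrm{sgn}(\sigma)\,
v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(n)}.$$
Two sign conventions for the Schouten bracket are in use. They are exchanged by multiplying $\wedge^n\cE$ by
$(-1)^{n(n-1)/2}$, so the choice has no bearing on formality. We take the one for which Theorem \ref{thm:K} holds with
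$K_1=\hkr$; see \cite{AMM} on signs.

\subsection{The formality theorem}

The following is proved by the usual filtration argument, as in \cite{K,C}.

\begin{prop}\label{prop:hkr}
The map $\hkr:(T_{poly}E,0)\to(D_{poly}E,b)$ is a quasi-isomorphism of complexes.
\end{prop}

\begin{proof}
It is a chain map because sections of $E$ are primitive. Filter $\cD$ by total order, and place $\wedge^n\cE$ in order $n$.
By PBW, the associated graded map is locally obtained by tensoring with $\cO$ the map
$$\hkr:\wedge V\longrightarrow C=\bigoplus_{n\geq0}S(V)^{\otimes n},\qquad V=\R^r,$$
where $C$ is the cobar complex of $S(V)$. This complex computes $\mathrm{Ext}_{S(V^*)}(\R,\R)$, so by the Koszul resolution
its $n$-th cohomology has dimension $\binom rn$. Antisymmetrization fixes the image of $\hkr$, and it kills coboundaries since
$S(V)$ is cocommutative. Hence $\wedge V\to H(C)$ is injective, and therefore bijective.

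The filtrations are exhaustive and bounded below, so $\hkr:\cT\to\cD$ is a quasi-isomorphism of complexes of $\cO$-modules.
By partitions of unity, $\Gamma(X,\cdot)$ is exact on $\cO$-modules.
\end{proof}

\begin{thm}[Calaque]\label{thm:main}
For every Lie algebroid $E\to X$ there is an $L_\infty$-quasi-isomorphism $U:T_{poly}E\to D_{poly}E$. It can be chosen
with first structure map $U_1=\hkr$.
\end{thm}

The quantization of triangular Lie bialgebroids is deduced from this theorem in \cite[\S1.3]{C}. We have nothing to
add to that deduction.

\section{Resolutions by generic coordinates}

\subsection{Kontsevich's formulas over a differential algebra}

Let $A$ be a graded commutative $\R$-algebra with commuting derivations $\partial_1,\dots,\partial_r$ of degree $0$.
Let $T(A)$ and $D(A)$ be the free $A$-modules on the symbols
$$\partial_{i_0}\wedge\dots\wedge\partial_{i_k}\quad(i_0<\dots<i_k)\qquad\text{and}\qquad
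\partial^{\alpha_0}\otimes\dots\otimes\partial^{\alpha_k}$$
respectively, where the $\alpha_s$ are multi-indices and the symbols have degree $k\geq-1$. We call the elements
$a^j\partial_j$ \emph{vector fields}.

\begin{lem}\label{lem:A}
The coordinate formulas for the Schouten bracket, the Gerstenhaber bracket, the Hochschild differential $b$ and the maps
$K_n$ of Theorem \ref{thm:K} make $T(A)$ and $D(A)$ into DGLA, and $K$ into an $L_\infty$-morphism between them. Moreover:
\begin{enumerate}
\item[(i)] A derivation of $A$ that commutes with the $\partial_j$, acting on coefficients, satisfies the Leibniz rule with respect
to all these operations.
\item[(ii)] For $n\geq2$, $K_n$ vanishes if all its arguments are vector fields. It also vanishes if one argument is a vector field
whose coefficients have zero second derivatives.
\end{enumerate}
\end{lem}

\begin{proof}
The Taylor map $a\mapsto\sum_\alpha(\partial^\alpha a)\,t^\alpha/\alpha!$ is an injective algebra morphism
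$A\to A[[t^1,\dots,t^r]]$ that takes $\partial_j$ to $\partial/\partial t^j$. Applied to coefficients, it embeds $T(A)$ and $D(A)$ in
the $A$-linear extensions of $T_{poly}(\R^r_{formal})$ and $D_{poly}(\R^r_{formal})$. All the operations are built from products and
derivatives of coefficients, by (K2) in the case of $K_n$. So they preserve the images, and their identities are inherited.
A derivation as in (i) becomes a derivation of the scalars $A$, over which the operations are multilinear. Finally, (ii) follows from
(K3) and (K4) by $A$-multilinearity.
\end{proof}

\subsection{Adjoining coordinates}

Consider the free graded commutative $\cO$-algebra on generators
$$y^j_u\ \text{ of degree }0,\qquad dy^j_u\ \text{ of degree }1\qquad(1\leq j\leq r,\ u\in\cU),$$
which depend $\cO$-linearly on $u$. We write $y_u$ for the column vector with entries $y^j_u$, and $y^j$ for $y^j_1$. One should
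think of $y^j_u$ as the result of applying $u$ to an unknown function $y^j$.

A local frame $e_1,\dots,e_r$ of $E$ gives a square matrix $g=(y_{e_1},\dots,y_{e_r})$. Changing the frame multiplies $\det g$ by
a unit of $\cO$. So inverting $\det g$ defines a sheaf of graded algebras on $X$, which we denote by $\cA$. We call its grading the
\emph{form degree}.

For $v\in\cE$ and $\xi\in\gl_r(\R)$, define derivations $v$, $d$ and $\iota_\xi$ of $\cA$, of degrees $0$, $1$ and $-1$, as follows
($f\in\cO$):
\begin{equation}\label{eq:der}
\begin{array}{lll}
v(f)=\rho(v)f,\qquad & v(y_u)=y_{vu},\qquad & v(dy_u)=dy_{vu},\\[2pt]
d(f)=0, & d(y_u)=dy_u, & d(dy_u)=0,\\[2pt]
\iota_\xi(f)=0, & \iota_\xi(y_u)=0, & \iota_\xi(dy_u)=\xi y_u.
\end{array}
\end{equation}
The first line respects $\cO$-linearity in $u$ because $vfu=fvu+(\rho(v)f)u$. One sees on generators that the first line makes $\cA$ a
$\cU$-module, that $d^2=0$, and that $d$ and $\iota_\xi$ commute with every $v$.

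Let $\cV=\cA\otimes\cE$ act on $\cA$ by derivations. Since $e_i(y^j)=g^j_i$ and $g$ is invertible, the map
$\theta\mapsto(\theta y^1,\dots,\theta y^r)$ is a bijection $\cV\to\cA^{\oplus r}$. Thus $\cV$ acts faithfully, and it has a unique
global basis $\partial_1,\dots,\partial_r$ with $\partial_i(y^j)=\delta_i^j$. Put
$$B=dy^j\,\partial_j\in\cV,\qquad d_0=d-B.$$

\begin{lem}\label{lem:coord}
The $\partial_j$ commute with each other, with $\iota_\xi$ and with $d_0$. Moreover $d_0^2=0$ and $[d_0,B]+\frac12[B,B]=0$.
\end{lem}

\begin{proof}
The sheaf $\cV$ is closed under commutators. It is normalized by $d$ and $\iota_\xi$, since they commute with $\cE$. Hence
$[\partial_i,\partial_j]$, $[\iota_\xi,\partial_j]$, $[d_0,\partial_j]$ and $d_0^2=-[d,B]+\frac12[B,B]$ lie in $\cV$. Each of them kills
every $y^k$, because $\partial_jy^k$ is constant and $\iota_\xi y^k=d_0y^k=0$. So they all vanish. The last identity is then
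$(d_0+B)^2=0$.
\end{proof}

Lemma \ref{lem:A} therefore applies to $\cA$. We let $d_0$ and $\iota_\xi$ act on $T(\cA)$ and $D(\cA)$ through the coefficients.

\subsection{Extension of scalars}

\begin{prop}\label{prop:ext}
There are $\cA$-linear isomorphisms $\cA\otimes\cT\cong T(\cA)$ and $\cA\otimes\cD\cong D(\cA)$, compatible with $\hkr$, such that:
\begin{enumerate}
\item[(i)] they restrict to morphisms of DGLA $\cT\to T(\cA)$ and $\cD\to D(\cA)$;
\item[(ii)] they take $d\otimes\id$ to $d_0+[B,\cdot\,]$, and $\iota_\xi\otimes\id$ to $\iota_\xi$.
\end{enumerate}
\end{prop}

\begin{proof}
The first isomorphism expresses the fact that the $\partial_j$ are a basis of $\cA\otimes\cE$. It preserves the Schouten bracket of
sections of $\cT$, since it does so for functions and sections of $E$, and both brackets are biderivations.

For the second, let both sides act on $\cA$ as multilinear operators, by the rule
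$$(a\otimes u_0\otimes\dots\otimes u_k)(a_0,\dots,a_k)=a\,u_0(a_0)\cdots u_k(a_k).$$
Evaluation on monomials in the $y^j$ shows that $D(\cA)$ acts faithfully. The operators coming from $\cA^0\otimes\cU_k$ are the
$\cA^0$-combinations of products of at most $k$ elements of $\cA^0\otimes\cE$. In other words, they are the combinations of the
$\partial^\alpha$ with $|\alpha|\leq k$. This gives a surjection
$$\cA^0\otimes\cU_k\longrightarrow\bigoplus_{|\alpha|\leq k}\cA^0\,\partial^\alpha.$$
By PBW, these two modules are free of the same finite rank over the commutative ring $\cA^0$, so the map is bijective. Taking the union
over $k$, extending scalars to $\cA$ and forming tensor powers, we get $\cA\otimes\cD\cong D(\cA)$.

Since $\cE$ acts by derivations, $u(aa')=\Delta(u)(a,a')$ for all $u\in\cU$. Hence the $i$-th term of $P\bullet Q$ acts by inserting $Q$
in the $i$-th argument of $P$, and $1\otimes1$ acts as the product. This proves (i).

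For (ii), let $L_\theta$ denote the commutator of a derivation $\theta$ of $\cA$ with multilinear operators. The derivations $d$ and
$\iota_\xi$ commute with $\cU$, so $L_d=d\otimes\id$ and $L_{\iota_\xi}=\iota_\xi\otimes\id$ on $\cA\otimes\cD$. The derivations $d_0$ and
$\iota_\xi$ commute with the $\partial_j$, so $L_{d_0}$ and $L_{\iota_\xi}$ act on $D(\cA)$ through the coefficients. Finally
$L_B=[B,\cdot\,]$ by the definition of the Gerstenhaber bracket, and $L_d=L_{d_0}+L_B$. This proves (ii) for $D(\cA)$. It follows for
$T(\cA)$ because $\hkr$ is injective and commutes with all the operators involved.
\end{proof}

From now on we make these identifications and write $d$ for $d\otimes\id$. As $b$ is $\cA$-linear, $(D(\cA),d+b)$ is the tensor product of
the complexes $(\cA,d)$ and $(\cD,b)$.

\subsection{Basic elements and their contraction}\label{sec:basic}

Call a section $P$ of $\cA$ or $D(\cA)$ \emph{horizontal} if $\iota_\xi P=0$ for all $\xi$. Call it \emph{basic} if both $P$ and $dP$ are
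horizontal. Let $\cB\subset\cA$ be the subalgebra of basic sections. Since $\cD$ is locally free, the basic sections of $D(\cA)$ form
$\cB\otimes\cD$. This is a sub-DGLA of $(D(\cA),d+b)$ containing $\cD$, because $d$ and $\iota_\xi$ are derivations of the bracket and
anticommute with $b$.

\begin{prop}\label{prop:contr}
The inclusion $j:\cD\to\cB\otimes\cD$ is part of a contraction $(j,\epsilon,h)$ of complexes of sheaves, in which $\epsilon$ vanishes in
positive form degree.
\end{prop}

\begin{proof}
Choose splittings of the surjections of vector bundles $\cU_k\to S^k\cE$, using the inclusion $\cE\subset\cU_1$ for $k=1$. Then
$\cU=\cE\oplus\cN$ with $\cN\cong\bigoplus_{k\neq1}S^k\cE$. Define an $\cO$-linear map
$$p:\cE^*\otimes\cN\longrightarrow\cA^0,\qquad p(\lambda\otimes n)=\langle\lambda,\partial_i\rangle\,y^i_n.$$
We claim that $\cB$ is the free graded commutative $\cO$-algebra on the $p(w)$ and $dp(w)$, depending $\cO$-linearly on
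$w\in\cE^*\otimes\cN$.

Take a local frame of $E$ and a local basis $(n_s)$ of $\cN$. The values of $p$ on the resulting basis are the entries of the vectors
$p_s=g^{-1}y_{n_s}$. The invertible substitution $y_{n_s}=gp_s$ gives
$$\cA=\cO[\,g,(\det g)^{-1},dg,\,p_s,\,dp_s\,].$$
We have $\iota_\xi dg=\xi g$, and so
$$\iota_\xi dp_s=g^{-1}\,\iota_\xi(dy_{n_s}-dg\,p_s)=g^{-1}(\xi y_{n_s}-\xi gp_s)=0.$$
As $g$ is invertible, the $\iota_\xi$ and the derivations $\partial/\partial(dg^k_i)$ span the same $\cA^0$-module. Thus $a\in\cA$ is
horizontal exactly when it does not involve $dg$. For such an $a$, the part of $da$ involving $dg$ is
$dg^k_i\,\partial a/\partial g^k_i$. So $a$ is basic exactly when it does not involve $g$ either. This proves the claim.

Let $\kappa$ be the $\cO$-linear derivation of $\cB$ with $\kappa(dp(w))=p(w)$ and $\kappa(p(w))=0$. Then $d\kappa+\kappa d$ multiplies a
monomial of length $\ell$ in the generators by $\ell$. Put $h=\kappa/\ell$ on monomials of length $\ell>0$ and $h=0$ on $\cO$. Let
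$\epsilon:\cB\to\cO$ send the generators to zero. This is an $\cO$-linear contraction of $(\cB,d)$ onto $\cO$, and tensoring it with
$(\cD,b)$ gives the result.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Twisting}

By Lemmas \ref{lem:A}(i) and \ref{lem:coord}, $K$ is an $L_\infty$-morphism from $(T(\cA),d_0)$ to $(D(\cA),d_0+b)$, and $B$ is a
Maurer--Cartan element. By (K1) and Lemma \ref{lem:A}(ii), the image $\sum_{k\geq1}\frac1{k!}K_k(B,\dots,B)$ of $B$ is $B$ itself.
The filtration by form degree is finite in each total degree, so we may twist by $B$ (Lemma \ref{lem:twist}). By Proposition
\ref{prop:ext}(ii), the twisted differentials are $d$ and $d+b$.

Now restrict the twisted morphism to the sub-DGLA $\cT\subset T(\cA)$, on which $d=0$. We obtain an $L_\infty$-morphism
$F:\cT\to(D(\cA),d+b)$, given by the finite sums
\begin{equation}\label{eq:F}
F_n(\gamma_1,\dots,\gamma_n)=\sum_{k\geq0}\frac1{k!}\,K_{n+k}(\underbrace{B,\dots,B}_{k},\gamma_1,\dots,\gamma_n).
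\end{equation}
The $k$-th term has form degree $k$.

\begin{prop}\label{prop:F}
The maps $F_n$ take their values in $\cB\otimes\cD$.
\end{prop}

\begin{proof}
Apply $\iota_\xi$ to \eqref{eq:F}, using Lemma \ref{lem:A}(i). Since $\iota_\xi\gamma_i=0$, each resulting term is a value of some
$K_{n+k}$, with $n+k\geq2$, having
$$\iota_\xi B=\xi^j_i\,y^i\,\partial_j$$
among its arguments. These terms vanish by Lemma \ref{lem:A}(ii). So all values of all the $F_n$ are horizontal.

The $L_\infty$-relation expresses $(d+b)F_n(\gamma_1,\dots,\gamma_n)$ as a linear combination of values of $F_{n-1}$ and of brackets of
values of $F_m$ and $F_{n-m}$. Horizontal sections are closed under $b$ and under the bracket. Hence $dF_n(\gamma_1,\dots,\gamma_n)$ is
horizontal too.
\end{proof}

\subsection{End of the proof}

Take global sections in each degree. Lemma \ref{lem:transfer}, applied to the contraction of Proposition \ref{prop:contr}, gives an
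$L_\infty$-morphism $\Pi$ with $\Pi_1=\epsilon$. Define $U$ as the composite
$$T_{poly}E\xrightarrow{\ F\ }\Gamma(X,\cB\otimes\cD)\xrightarrow{\ \Pi\ }D_{poly}E.$$
The map $\epsilon$ kills the terms of \eqref{eq:F} with $k>0$, so $U_1=\epsilon F_1=\epsilon\,j\,\hkr=\hkr$. This is a quasi-isomorphism by
Proposition \ref{prop:hkr}, and Theorem \ref{thm:main} is proved. \qed

\subsection{Group actions}

The same construction gives the equivariant theorem of \cite[\S3.3]{C}. Recall that an \emph{$E$-connection} on $E$ is an $\R$-bilinear
operation $\nabla_vw$ on $\cE$ that is $\cO$-linear in $v$ and satisfies $\nabla_v(fw)=f\nabla_vw+(\rho(v)f)w$.

\begin{thm}
Let a group $G$ act on $E\to X$ by Lie algebroid automorphisms preserving an $E$-connection $\nabla$. Then $U$ can be chosen
$G$-equivariant.
\end{thm}

\begin{proof}
An element $\phi\in G$ acts on $\cA$ by $y_u\mapsto y_{\phi u}$, commuting with $d$ and $\iota_\xi$. It fixes the $y^j$, hence also the
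$\partial_j$ and $B$. So $F$ is equivariant. The morphism $\Pi$ is given by universal formulas in the contraction, and the contraction
depends only on the splittings chosen in Proposition \ref{prop:contr}. It is therefore enough to find invariant splittings.

These come from the usual PBW map of a connection (compare \cite{NWX}). Extend $\nabla$ to tensors, and define
$\sigma:\cE^{\otimes k}\to\cU_k$ inductively by
$$\sigma(f)=f,\qquad\sigma(v\otimes w)=v\,\sigma(w)-\sigma(\nabla_vw).$$
The Leibniz rule shows that the right-hand side is $\cO$-bilinear in $(v,w)$, so $\sigma$ is well defined and $\cO$-linear. It is
equivariant, it is the inclusion on $\cE$, and it lifts the product $\cE^{\otimes k}\to S^k\cE$. Its restrictions to symmetric tensors are
the required splittings.
\end{proof}

\appendix

\section{The results quoted}

\subsection{Two facts on $L_\infty$-morphisms}

An $L_\infty$-morphism $F:\fg\to\fh$ between DGLA is a morphism of their Chevalley--Eilenberg dg coalgebras. It is determined by structure
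maps $F_n:\wedge^n\fg\to\fh$ of degree $1-n$, for $n\geq1$. It is a \emph{quasi-isomorphism} if $F_1$ is one.

\begin{lem}[Twisting; {\cite[\S2]{D2}}, {\cite[\S7]{V}}]\label{lem:twist}
Let $K:\fg\to\fh$ be a filtered $L_\infty$-morphism between DGLA with complete decreasing filtrations. Let $B\in\fg$ have degree $1$ and
positive filtration, and satisfy $d_{\fg}B+\frac12[B,B]=0$. Then $B'=\sum_{k\geq1}\frac1{k!}K_k(B,\dots,B)$ satisfies the same equation in
$\fh$, and the maps $\sum_{k\geq0}\frac1{k!}K_{n+k}(B,\dots,B,\,\cdot\,,\dots,\,\cdot\,)$ form an $L_\infty$-morphism from
$(\fg,d_{\fg}+[B,\cdot\,])$ to $(\fh,d_{\fh}+[B',\cdot\,])$.
\end{lem}

A \emph{contraction} of a complex $\fh$ onto a complex $\fg$ consists of chain maps $j:\fg\to\fh$ and $\epsilon:\fh\to\fg$ and a map $h$ of
degree $-1$ on $\fh$, such that
$$\epsilon j=\id,\qquad d_{\fh}h+hd_{\fh}=\id-j\epsilon,\qquad hj=0,\qquad \epsilon h=0,\qquad h^2=0.$$

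\begin{lem}[Homotopy transfer; {\cite[\S1]{Be}}, {\cite[\S3]{EKS}}]\label{lem:transfer}
If $\fg$ and $\fh$ are DGLA and $j$ is a morphism of DGLA, then $\epsilon$ is the first structure map of an $L_\infty$-morphism
$\Pi:\fh\to\fg$. The maps $\Pi_n$ are given by universal formulas in $j$, $\epsilon$, $h$ and the brackets.
\end{lem}

The general transfer theorem gives a morphism to $\fg$ equipped with the transferred $L_\infty$-structure. Here that structure is the original
one, because $h[jx,jx']=hj[x,x']=0$.

\subsection{Kontsevich's theorem for $\R^r$}

\begin{thm}[{\cite[\S\S6--7]{K}}]\label{thm:K}
There is an $L_\infty$-morphism $K$ from $T_{poly}(\R^r)$ to $D_{poly}(\R^r)$ with the following properties.
\begin{enumerate}
\item[(K1)] $K_1=\hkr$.
\item[(K2)] For arguments of given degrees, $K_n(\gamma_1,\dots,\gamma_n)$ is a fixed finite sum of terms
$w\,(\partial^{\beta_1}c_1)\cdots(\partial^{\beta_n}c_n)\,\partial^{\alpha_0}\otimes\dots\otimes\partial^{\alpha_k}$, where $w\in\R$ and $c_i$
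is a coefficient of $\gamma_i$. In particular, $K$ commutes with translations and is also defined on the formal neighbourhood
$\R^r_{formal}$ of the origin.
\item[(K3)] For $n\geq2$, $K_n$ vanishes if all its arguments are vector fields.
\item[(K4)] For $n\geq2$, $K_n$ vanishes if one of its arguments is an affine vector field.
\end{enumerate}
\end{thm}

Property (K2) is the form of Kontsevich's sum over graphs. In \cite{K}, property (K4) is stated for linear vector fields. The affine case
follows by translation invariance, since the translates of linear vector fields span the affine ones.

\begin{thebibliography}{LSX2}

\bibitem[A]{A} I.~M.~Anderson, \emph{Introduction to the variational bicomplex}, Contemp. Math. \textbf{132} (1992), 51--73.

\bibitem[AMM]{AMM} D.~Arnal, D.~Manchon and M.~Masmoudi, \emph{Choix des signes pour la formalit\'e de M.~Kontsevich},
Pacific J. Math. \textbf{203} (2002), 23--66.

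\bibitem[Be]{Be} A.~Berglund, \emph{Homological perturbation theory for algebras over operads},
Algebr. Geom. Topol. \textbf{14} (2014), 2511--2548; arXiv:0909.3485.

\bibitem[C]{C} D.~Calaque, \emph{Formality for Lie algebroids}, Comm. Math. Phys. \textbf{257} (2005), 563--578; arXiv:math/0404265.

\bibitem[CV]{CV} D.~Calaque and M.~Van den Bergh, \emph{Hochschild cohomology and Atiyah classes},
Adv. Math. \textbf{224} (2010), 1839--1889; arXiv:0708.2725.

\bibitem[D]{D} V.~Dolgushev, \emph{Covariant and equivariant formality theorems}, Adv. Math. \textbf{191} (2005), 147--177;
arXiv:math/0307212.

\bibitem[D2]{D2} V.~Dolgushev, \emph{A formality theorem for Hochschild chains}, Adv. Math. \textbf{200} (2006), 51--101.

\bibitem[DTT]{DTT} V.~Dolgushev, D.~Tamarkin and B.~Tsygan, \emph{The homotopy Gerstenhaber algebra of Hochschild cochains of a regular
algebra is formal}, J. Noncommut. Geom. \textbf{1} (2007), 1--25.

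\bibitem[EKS]{EKS} C.~Esposito, A.~Kraft and J.~Schnitzer, \emph{The strong homotopy structure of Poisson reduction}, arXiv:2004.10662.

\bibitem[GK]{GK} I.~M.~Gelfand and D.~A.~Kazhdan, \emph{Certain questions of differential geometry and the computation of the cohomologies
of the Lie algebras of vector fields}, Soviet Math. Dokl. \textbf{12} (1971), 1367--1370.

\bibitem[K]{K} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.

\bibitem[LSX]{LSX} H.-Y.~Liao, M.~Sti\'enon and P.~Xu, \emph{Formality and Kontsevich--Duflo type theorems for Lie pairs},
Adv. Math. \textbf{352} (2019), 406--482; arXiv:1605.09722.

\bibitem[LSX2]{LSX2} H.-Y.~Liao, M.~Sti\'enon and P.~Xu, \emph{Duflo--Kontsevich-type isomorphisms for Tamarkin--Tsygan calculi of dg
manifolds}, arXiv:2608.07362.

\bibitem[NWX]{NWX} V.~Nistor, A.~Weinstein and P.~Xu, \emph{Pseudodifferential operators on differential groupoids},
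Pacific J. Math. \textbf{189} (1999), 117--152.

\bibitem[R]{R} G.~S.~Rinehart, \emph{Differential forms on general commutative algebras},
Trans. Amer. Math. Soc. \textbf{108} (1963), 195--222.

\bibitem[V]{V} M.~Van den Bergh, \emph{On global deformation quantization in the algebraic case},
J. Algebra \textbf{315} (2007), 326--395; arXiv:math/0603200.

\bibitem[X]{X} P.~Xu, \emph{Quantum groupoids}, Comm. Math. Phys. \textbf{216} (2001), 539--581.

\bibitem[Y]{Y} A.~Yekutieli, \emph{Deformation quantization in algebraic geometry}, Adv. Math. \textbf{198} (2005), 383--432.

\end{thebibliography}

\end{document}
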